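\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Universal Symmetric Word Equation in Positive Definite Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillar and Johnson proved that every symmetric word equation $S(X,B)=P$ in positive definite letters has a solution, and they raised the problems of uniqueness and of computation. We show that a single word makes both problems as hard as their counterparts for general polynomial systems. For this word, with $P$ positive semidefinite, every compact real algebraic set is the solution set of some equation, apart from one isolated point. Deciding whether the solution is unique is $\forall\mathbb R$-complete, and it is undecidable whether uniqueness holds for all direct sums of an equation with itself. With a fixed larger number of letters, the same is true for positive definite $P$. For two letters and positive definite $B$ and $P$, finding an approximate solution is PPAD-complete.
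\end{abstract}

\maketitle

\section{Introduction}

By a {\it word} in the unknown $X$ and the letters $C_1,\ldots,C_m$ we mean an expression
\[ W=X^{p_1}C_{i_1}X^{p_2}C_{i_2}\cdots C_{i_k}X^{p_{k+1}} \]
with positive integer exponents $p_j$, whose sum is the {\it degree} of $W$. Writing the factors in the opposite order gives the {\it reversal} $W^*$, and $W$ is {\it symmetric} if $W=W^*$. When every $C_i$ is a positive integer power of one letter $B$, we speak of a {\it word in two letters}. We substitute positive definite (PD) matrices for the letters and a positive semidefinite (PSD) matrix for $X$.

\begin{definition}
A {\it symmetric word equation} has the form $S(X)=P$, where $S$ is a symmetric word whose letters are given PD matrices and $P$ is a given PSD matrix. Its {\it solution set} consists of all complex PSD matrices $X$ that satisfy it.
\end{definition}

If $P$ is PD, then so is every solution. Hillar and Johnson \cite{HJ} introduced these equations for PD $P$, both in two letters and in several, and Armstrong and Hillar \cite{AH} admitted singular $P$. The subject grew out of the study of traces of words \cite{JH} in connection with the Bessis--Moussa--Villani conjecture, now a theorem of Stahl \cite{Sta}.

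The main theorem of \cite{HJ}, proved with Brouwer's fixed point theorem, says that a solution always exists. That paper also conjectured uniqueness, and it reported that a Newton iteration found the solution in every experiment. Lawson and Lim \cite{LL} proved uniqueness in degree at most five. Armstrong and Hillar \cite{AH} found equations of degree six with more than one $3$-by-$3$ solution. They also showed that for real data the Brouwer degree is $1$, so that almost every $P$ gives a finite, odd number of real solutions. Obstructions to solving word equations by radicals were found in \cite{HLR}.

These results leave two basic questions. What can the solution set be? And is there an efficient way to find a point in it? Our answers are that the solution set can be essentially any compact algebraic set, and that finding a solution is as hard as finding a Brouwer fixed point. Results of the first kind go back to Mn\"ev \cite{Mn}; see \cite{KM} for linkages and \cite{Dat} for Nash equilibria. In the present case there is one equation, one unknown matrix and one fixed word. Only the substituted matrices vary.

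\section{Solution sets}

Two subsets of real vector spaces are {\it isomorphic} if there are mutually inverse polynomial maps between them. A decision problem lies in $\forall\mathbb R$ if its complement reduces in polynomial time to the existential theory of the reals; this class contains coNP. The class PPAD \cite{Pap} has the approximate Brouwer fixed point problem as a complete problem. Rational inputs are written in binary, and $\|\cdot\|$ is the spectral norm. Our main result is

\begin{theorem}\label{two}
There is a symmetric word $\widehat S(X,B)$ in two letters with the following properties.
\begin{enumerate}
\item[(a)] For every compact real algebraic set $V$ there are a real PD matrix $B$ and a real PSD matrix $P$ such that the solution set of $\widehat S(X,B)=P$ consists of one isolated point and a set isomorphic to $V$. All the solutions are real.
\item[(b)] Given rational PD $B$ and rational PSD $P$, it is $\forall\mathbb R$-complete to decide whether $\widehat S(X,B)=P$ has a unique solution.
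\item[(c)] Given rational PD $B$ and $P$ and a rational $\varepsilon>0$, it is PPAD-complete to find a rational PD matrix $X$ with $\|\widehat S(X,B)-P\|\le\varepsilon$.
\end{enumerate}
\end{theorem}

With more letters, no singular matrices are needed.

\begin{theorem}\label{many}
There is a symmetric word $S(X,C_1,\ldots,C_m)$ for which {\rm (a)}, {\rm (b)} and {\rm (c)} hold with $C_1,\ldots,C_m$ and $P$ all positive definite. For this word, {\rm (c)} holds even when $\varepsilon$ is a fixed small constant.
\end{theorem}

Thus solution sets can have any dimension, any number of components, and all the singularities of compact real algebraic sets. The additional point reflects the existence theorem, since $V$ may be empty. Our words are very long, and we have not tried to estimate their length.

The proof rests on a word of degree twelve that is constant on a large compact family of matrices $X$. On that family, words can evaluate arbitrary noncommutative polynomials exactly (Section 3). The main task is then to force {\it every} solution into the family, using estimates that do not depend on the size of the matrices (Sections 4 and 5). We first record two lemmas that pass from many letters to two. The first is a quantitative form of the kernel lemma of \cite{AH}.

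\begin{lemma}\label{lower}
Let $W$ be a word of degree $s$ whose letters and their inverses have norm at most $\kappa$, where $\kappa\ge2$. There is a $c$, depending only on $s$, such that
\[ \|W(X)\xi\|\ge\kappa^{-c}\,\|X\xi\|^{2^{s-1}} \]
for all PSD $X$ with $\|X\|\le1$ and all unit vectors $\xi$. Consequently, for every PSD $X$ we have $\ker W(X)=\ker X$, and $\|W(X)v\|\ge\kappa^{-c}\|X\|^s$ if $v$ is a unit eigenvector for the largest eigenvalue of $X$.
\end{lemma}

\begin{proof}
Write $W=XD_{s-1}X\cdots D_1X$, where each $D_i$ is a letter or $I$. Put $\xi_0=\xi$ and $\xi_i=D_iX\xi_{i-1}$. Then $\|\xi_i\|\le\kappa^i$ and
\[ \kappa^{i-1}\|X\xi_i\|\ge\xi_{i-1}^*X\xi_i=(X\xi_{i-1})^*D_i(X\xi_{i-1})\ge\kappa^{-1}\|X\xi_{i-1}\|^2 . \]
Since $W\xi=X\xi_{s-1}$, induction gives the inequality. The rest follows by scaling $X$.
\end{proof}

For a word $S(X,C_1,\ldots,C_m)$, let $\widehat S(X,B)$ be the word in two letters obtained by replacing $C_i$ with $B^{2i-1}$. It is symmetric if $S$ is.

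\begin{lemma}\label{dilate}
Given PD $n$-by-$n$ matrices $C_1,\ldots,C_m$, there are a PD matrix $B$ of size $mn$ and a number $\tau>0$ such that $\widehat S(X\oplus0,B)=\tau S(X)\oplus0$ for all $X$. For PD $P$, the solutions of $\widehat S=\tau P\oplus0$ are exactly the matrices $X\oplus0$ in which $X$ solves $S(X)=P$. If the $C_i$ are real, so is $B$. If they are rational, then rational $B$ and $\tau$ can be found in polynomial time, for fixed $S$.
\end{lemma}

\begin{proof}
Let $B$ be block tridiagonal, with Hermitian diagonal blocks $A_1,\ldots,A_m$ and identity blocks beside the diagonal. Expand the leading block of $B^{2i-1}$ as a sum over walks. It equals $A_i+R_i$, where $R_i$ is Hermitian and depends only on $A_1,\ldots,A_{i-1}$. Define in turn $A_i=t_iC_i-R_i$, with $t_i$ a positive integer so large that $A_i\ge3I$. Then $B\ge I$, and the leading block of $B^{2i-1}$ is $t_iC_i$. This gives the identity, with $\tau$ a product of the $t_i$. By Lemma \ref{lower}, every solution has the same kernel as $\tau P\oplus0$, so it has the form $X\oplus0$.
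\end{proof}

\section{Some specific words}

Let $\ell$ be a large even integer, to be fixed in Section 5, and put
\[ N=\ell^2,\qquad \delta=\log(1+1/N),\qquad y=N\delta\in[\tfrac12,1]. \]
The hyperbolic functions of $\delta$ and $y$ are rational. Matrices of size $3K$ are viewed as $3$-by-$3$ arrays of $K$-by-$K$ blocks, and a $3$-by-$3$ matrix $a$ is identified with $a\otimes I_K$. For $i\ne j$, let $e_{ij}(A)$ be the identity matrix with the block $A$ placed in position $(i,j)$. For PD $X$ we always write
\[ X=e^{Y/N},\qquad x=Y_{12}/y, \]
with $Y$ Hermitian. For a Hermitian involution $J$ of size $K$, set
\begin{equation}\label{family}
Y_J=\begin{pmatrix}0&yJ&0\\ yJ&0&0\\0&0&0\end{pmatrix},\qquad
X_J=e^{Y_J/N}=\begin{pmatrix}I\cosh\delta&J\sinh\delta&0\\ J\sinh\delta&I\cosh\delta&0\\0&0&I\end{pmatrix}.
\end{equation}
Let $d(Y)$ be the distance from $Y$ to the compact set of all $Y_J$.

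We shall also use {\it coefficient matrices}, which are arbitrary real $K$-by-$K$ matrices of norm at most $1$. Constants $c$, and those implied by $O(\cdot)$, may change from line to line. Until $\ell$ is fixed, they never depend on $\ell$, $K$, $X$ or the coefficient matrices. In the next definition, the word $U$ is a fixed string, but the real PD values of its letters may depend on $\ell$ and on the coefficient matrices.

\begin{definition}
A word $U$ {\it realizes} a matrix function $F(Y)$ if, for all large $\ell$,
\begin{align}
\|U(X)^{\pm1}\|&\le c\,(1+\|Y\|)^c\,e^{c\|Y\|/N}&&\text{for all }Y,\label{growth}\\
\|U(X)-F(Y)\|&\le c_R\,d(Y)/\ell&&\text{for each $R$ and all }\|Y\|\le R.\label{close}
\end{align}
\end{definition}

In particular, $U(X_J)=F(Y_J)$ exactly. A realized function is bounded on each ball, so juxtaposing words realizes the product of their functions. We shall twice use the following remark: a function that vanishes at every $Y_J$, and has Lipschitz constant $O(1/\ell)$ on each ball, obeys the bound in \eqref{close}.

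\begin{lemma}\label{constant}
Some word $W$ of degree twelve realizes a constant rational PD matrix $Q$ with $\|Q^{\pm1}\|\le c$.
\end{lemma}

\begin{proof}
Consider the $2$-by-$2$ matrices
\[ a_1=\begin{pmatrix}5&2\\2&1\end{pmatrix},\qquad a_2=\begin{pmatrix}1&0\\0&t\end{pmatrix},\qquad a_3=\begin{pmatrix}5&-2\\-2&1\end{pmatrix}, \]
\[ H_\pm=\begin{pmatrix}\cosh\delta&\pm\sinh\delta\\ \pm\sinh\delta&\cosh\delta\end{pmatrix},\qquad u_\pm=H_\pm a_1H_\pm a_2H_\pm a_3 . \]
The trace of $u_+$ is $M_{11}+tM_{22}$, where $M=H_+a_3H_+a_1H_+$. As $\ell\to\infty$, the diagonal entries of $M$ tend to $21$ and $-3$. Take $t=-M_{11}/M_{22}$, a rational number tending to $7$, so that $u_+$ has trace zero. Transposing $u_+$ and conjugating by $\diag(1,-1)$ gives a cyclic shift of the product $u_-$, so $u_-$ has trace zero too. Both have determinant $t$, and hence $u_\pm^4=t^2I$.

Now use $a_i\oplus1$ as letters, again denoted $a_i$, and put
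\[ W=(Xa_1Xa_2Xa_3)^3Xa_1Xa_2X,\qquad Q=\diag(t^2,t^2,1)\,a_3^{-1}. \]
Diagonalizing $J$ shows that $W(X_J)=Q$ for every $J$. As a function of $Y$, the word $W$ has Lipschitz constant $O(1/N)$ on each ball. This gives \eqref{close}, and \eqref{growth} is clear.
\end{proof}

The next proof borrows two familiar devices. One is the factorization of a matrix into PD matrices \cite{Bal}, and the other is multiplication by means of commutators of $3$-by-$3$ elementary matrices \cite{BC}.

\begin{lemma}\label{poly}
Let $p$ be a fixed noncommutative polynomial over $\mathbb Q$ in $x$, $x^*$ and finitely many coefficient matrices. Then $e_{12}(p)$ is realized by a word. Its letters are obtained from the coefficient matrices by fixed rational formulas depending only on $\ell$.
\end{lemma}

\begin{proof}
A constant real PD matrix $A$ with $\|A^{\pm1}\|\le c$ is realized by $W\,(Q^{-1}AQ^{-1})\,W$, in which the middle factor is one letter. For any real $K$-by-$K$ matrix $A$ with $\|A\|\le c$, put $\Delta=\diag(2,1,1)$ and $G=e_{12}(-2A)$. Then
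\[ e_{12}(A)=\Delta^{-1}\cdot G\Delta G^T\cdot(GG^T)^{-1} \]
is a product of three such PD matrices. In this way all constant $e_{ij}(A)$ are realized, and hence so is each fixed element of $SL_3(\mathbb Z)$.

Next let $b=\diag(\ell,1/\ell,1)$ and $T=bXb^{-1}$. Since $\|b\|\|b^{-1}\|=N$,
\[ \|T^{\pm1}\|\le1+N(e^{\|Y\|/N}-1)\le(1+\|Y\|)e^{\|Y\|/N}. \]
So the word $WbXb^{-1}W$ realizes $QTQ$. Multiplying on both sides by a word that realizes $Q^{-1}$, we realize $T$. In the expansion
\[ T=I+bYb^{-1}/N+b\,(e^{Y/N}-I-Y/N)\,b^{-1}, \]
the second term retains $Y_{12}$ and multiplies every other block of $Y$ by at most $1/\ell$. The third term has norm and Lipschitz constant $O(1/N)$ on each ball. Thus $T-e_{12}(Y_{12})$ has norm and Lipschitz constant $O(1/\ell)$ on each ball.

Put $\sigma=\diag(1,-1,-1)$ and $\beta=N\sinh\delta=y+O(1/N)$. The function
\[ F(Y)=T\;e_{23}(\beta^{-1}I)\;\sigma T\sigma\;e_{23}(-\beta^{-1}\cosh\delta\,I) \]
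is realized. Up to an error with Lipschitz constant $O(1/\ell)$ on each ball, it equals
\[ e_{12}(Y_{12})\,e_{23}(I/y)\,e_{12}(-Y_{12})\,e_{23}(-I/y)=e_{13}(x). \]
At $Y=Y_J$ we have $\sigma T\sigma=T^{-1}$, and the second block column of $T$ is $(\beta J,I\cosh\delta,0)$. It follows that $F(Y_J)=e_{13}(J)$, so the error vanishes there. Therefore $e_{13}(x)$ is realized.

Let $\omega=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus(-1)$. Then $\omega b^{-1}Xb\,\omega=b(\omega X\omega)b^{-1}$, and conjugation by $\omega$ fixes each $Y_J$ and exchanges $Y_{12}$ with $Y_{12}^*$. Using this matrix in place of $T$ realizes $e_{13}(x^*)$. Conjugating by signed permutations of determinant $1$, we realize all $e_{ij}(\pm x)$ and $e_{ij}(\pm x^*)$. For distinct $i,j,k$ we have
\[ e_{ij}(u)e_{ij}(v)=e_{ij}(u+v),\qquad e_{ij}(u)e_{jk}(v)e_{ij}(-u)e_{jk}(-v)=e_{ik}(uv), \]
and the lemma follows by induction on $p$.
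\end{proof}

\section{Fixed points and a partial isometry lemma}

Fix $p$ as in Lemma \ref{poly}, and write $p(x)$ for its value. Let $a=\tanh y$. Treating $aI$ as one more coefficient matrix, choose a word $U$ that realizes $e_{12}(-a\,p(x))$. Our equation is $S(X)=P$, where
\begin{equation}\label{word}
S=U\,(DXD^{-2}XD)^{N/2}\,U^*,\qquad P=\diag(1/\cosh y,\ \cosh y,\ 1).
\end{equation}
Here $D$ is a real PD matrix, and $D$, $D^{2}$, $D^{-2}$ count as three letters. Thus $S$ is a symmetric word.

For a $K$-by-$K$ matrix $v$, define
\[ L(v)=\log\bigl(e_{12}(av)\,P\,e_{12}(av)^*\bigr). \]
The standard bound $\|\log A-\log A'\|\le\max(\|A^{-1}\|,\|A'^{-1}\|)\,\|A-A'\|$ shows that $L$ is Lipschitz on each ball, uniformly in $K$ and $y$. A $2$-by-$2$ PD matrix $M$ with eigenvalues $e^{\pm\theta}$ has logarithm $(\theta/\sinh\theta)(M-I\cosh\theta)$. So if $v$ is Hermitian, diagonalizing it gives
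\begin{equation}\label{phi}
L(v)_{12}=y\,\varphi(v),\qquad\varphi(t)=t\,f(t^2),\qquad f(u)=\frac{\sinh y}{y}\cdot\frac{\theta}{\sinh\theta},
\end{equation}
where $\theta>0$ is defined by $2\cosh\theta=(1+a^2u)\cosh y+1/\cosh y$. The function $f$ is positive and decreasing on $[0,\infty)$, and $f(1)=1$ because $\theta=y$ there. The function $\varphi$ is bounded on $\mathbb R$, uniformly for $y\in[\frac12,1]$. Finally, $e_{12}(aJ)Pe_{12}(aJ)^*=e^{Y_J}$, so that $L(J)=Y_J$ for every Hermitian involution $J$.

The word equation is now close to a fixed point equation that we are free to design.

\begin{proposition}\label{model}
There are $R\ge1$ and $c$, depending only on $p$, such that the following holds for all large $\ell$. Let $X$ be PD with $\|S(X)-P\|\le1/\ell$, and put $Z=\frac N2\log(DXD^{-2}XD)$. Then $\|Y\|\le\|Z\|\le R$ and
\begin{equation}\label{approx}
\|Z-L(p(x))\|\le c\,\bigl(d(Y)/\ell+\|S(X)-P\|\bigr).
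\end{equation}
Conversely, if $D=I$ and $J$ is a Hermitian involution with $p(J)=J$, then $S(X_J)=P$.
\end{proposition}

\begin{proof}
The matrix $G=DXD^{-1}$ satisfies $GG^*=e^{2Z/N}$, so $\|G^{\pm1}\|\le e^{\|Z\|/N}$. Since $X$ has the same eigenvalues as $G$, we get $\|Y\|\le\|Z\|$. Also
\begin{equation}\label{eZ}
e^Z=U^{-1}S(X)\,(U^*)^{-1},
\end{equation}
and $S(X)^{\pm1}$ are bounded. By \eqref{growth},
\[ \|Z\|\le c+c\log(1+\|Z\|)+c\|Z\|/N . \]
Once $N\ge2c$, this bounds $\|Z\|$ by a constant $R$. Now \eqref{close} applies and gives $U^{-1}=e_{12}(a\,p(x))+O(d(Y)/\ell)$. Inserting this in \eqref{eZ} and taking logarithms proves \eqref{approx}. For the converse, $U(X_J)=e_{12}(-aJ)$ and $X_J^N=e^{Y_J}$.
\end{proof}

For a $k$-by-$k$ matrix $q$, define the Hermitian matrix
\[ \mathcal J(q)=\begin{pmatrix}I-qq^*&\mu(qq^*)\,q\\ q^*\mu(qq^*)&q^*q-I\end{pmatrix},\qquad\mu(u)=\frac{5-u}4, \]
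and let $\gamma(q)$ be the upper right block of $\varphi(\mathcal J(q))$. Recall that $w$ is a {\it partial isometry} if each of its singular values is $0$ or $1$. In that case $\mathcal J(w)$ is an involution with upper right block $w$. The next lemma says that approximate fixed points of $\gamma$ are close to partial isometries, and that a small skew perturbation does not change this.

\begin{lemma}\label{isometry}
Let $h(z)=H(z)z$, where each $H(z)$ is skew-Hermitian. Suppose that $h$ has Lipschitz constant at most $1/14$ on a ball about $0$ of radius at least $1$. For $z$ in this ball, put $q=z+h(z)$ and $r=z-\gamma(q)$. Then there is a partial isometry $w$ with
\[ \|q-w\|\le22\|r\|\qquad\text{and}\qquad\|z-w\|\le22\|r\|. \]
\end{lemma}

\begin{proof}
Take a singular value decomposition $q=\sum_{i=1}^ks_iu_iv_i^*$. The plane spanned by $(u_i,0)$ and $(0,v_i)$ is invariant under $\mathcal J(q)$. On it, $\mathcal J(q)^2$ is the scalar $\rho(s_i^2)$, where
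\[ \rho(u)=(1-u)^2+u\,\mu(u)^2=1+u(u-1)(u+7)/16 . \]
Hence $\gamma(q)=\sum\gamma(s_i)u_iv_i^*$, with $\gamma(s)=s\,\mu(s^2)f(\rho(s^2))$.

Since $f$ is positive and decreasing with $f(1)=1$, we have $\gamma(s)\ge s\mu(s^2)$ for $0\le s\le1$ and $\gamma(s)\le s\mu(s^2)$ for $1\le s\le\sqrt5$. In both ranges, $|s-\gamma(s)|\ge s|1-s^2|/4$. For $s>\sqrt5$ we have $\gamma(s)<0$. So for all $s\ge0$,
\[ \min(s,|s-1|)\le6\,|s-\gamma(s)|. \]
Set $w=\sum_{s_i>1/2}u_iv_i^*$ and $\Delta=q-\gamma(q)=h(z)+r$. Then $\|q-w\|\le6\|\Delta\|$. As $z=q-\Delta+r$, we also have $\|z-w\|\le7\|\Delta\|+\|r\|$.

Each $wv_i$ is either $u_i$ or $0$, so $u_i^*H(w)wv_i$ is purely imaginary. Therefore the real part of $u_i^*(\Delta-h(w))v_i$ is $s_i-\gamma(s_i)$, and
\[ \|\Delta\|\le\|\Delta-h(w)\|\le\|r\|+\tfrac1{14}\|z-w\|\le\tfrac{15}{14}\|r\|+\tfrac12\|\Delta\|. \]
Thus $\|\Delta\|\le3\|r\|$, which gives both inequalities.
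\end{proof}

\section{One symmetric word is universal}

By a {\it test} we mean a sum $g(z)$ of at most ten terms $A_0z_1A_1\cdots z_eA_e$, where $0\le e\le3$, each $z_i$ is $z$ or $z^*$, and the $A_i$ are real $k$-by-$k$ matrices. Only the kernels of tests will matter, so after scaling we may assume that all $\|A_i\|\le1$. Let $k$ be even, and let $\Omega$ be a signed permutation matrix with $\Omega^2=-I$. Given ten tests $g_j$, some of which may be zero, and $0<\eta\le1$, put
\[ \Gamma(z)=\sum_jg_j(z)^*g_j(z),\qquad h(z)=\eta\,\bigl(\Omega\,\Gamma(z)+\Gamma(z)\,\Omega\bigr)z . \]
The factor in front of $z$ is skew-Hermitian and equals $\eta\Omega(\Gamma+\Omega^T\Gamma\Omega)$. Hence $h(w)=0$ if and only if
\begin{equation}\label{pass}
g_j(w)\,w=g_j(w)\,\Omega w=0\qquad\text{for all }j.
\end{equation}

We can now choose the word. For $K=2k$, let $z$ be the upper right block of $x$, and set
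\[ p_1(x)=\mathcal J(z+h(z)). \]
There are only finitely many shapes of terms in a test. So $p_1$ is a single noncommutative polynomial in $x$, $x^*$ and coefficient matrices. These matrices carry the coefficients of the tests, the matrix $\eta\Omega$, and the block matrix units needed to move blocks. Section 6 specifies a second fixed polynomial $p_2$. We take
\[ p=Ap_1+A'p_2, \]
where $A$ and $A'$ are two further coefficient matrices.

The constants are chosen in the following order. The polynomial $p$ determines $R$ in Proposition \ref{model}. We then fix a rational $\eta$ so small that $h$ has Lipschitz constant at most $1/14$ on $\|z\|\le2R$, for all $k$ and all tests. Last, we fix $\ell$ large enough for the next proof and for that of Proposition \ref{hard}. The word $S$ in \eqref{word} is now fixed, and so is $\widehat S$.

\begin{proposition}\label{exact}
Take $A=I$, $A'=0$ and $D=I$. The solutions of $S(X)=P$ are exactly the matrices $X_{\mathcal J(w)}$, where $w$ is a partial isometry satisfying \eqref{pass}.
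\end{proposition}

\begin{proof}
For such a $w$, the involution $J=\mathcal J(w)$ satisfies $p(J)=J$, so $X_J$ is a solution. Conversely, let $X$ be any solution, and put $q=z+h(z)$. Since $Z=Y$, Proposition \ref{model} gives $\|z\|\le2R$ and
\[ Y=L(\mathcal J(q))+O(d(Y)/\ell). \]
By \eqref{phi}, one block of this relation reads $r=z-\gamma(q)=O(d(Y)/\ell)$. Let $w$ be given by Lemma \ref{isometry}. As $L$ and $\mathcal J$ are Lipschitz on balls and $L(\mathcal J(w))=Y_{\mathcal J(w)}$, we obtain
\[ d(Y)\le\|Y-Y_{\mathcal J(w)}\|\le c\,d(Y)/\ell . \]
For $\ell>c$ this forces $d(Y)=0$ and $Y=Y_{\mathcal J(w)}$. Then $r=0$, so $q=z=w$ and $h(w)=0$.
\end{proof}

\begin{proof}[Proof of {\rm (a)} and {\rm (b)} in Theorems \ref{two} and \ref{many}]
By Lemma \ref{dilate}, it suffices to treat $S$.

We first put $V$ in a normal form. Schm\"udgen's theorem \cite{Sch} implies that a polynomial that is strictly positive on a compact real algebraic set agrees there with a sum of squares of polynomials. So for large $\lambda$ we have $\lambda^2-|\xi|^2=\sum_if_i(\xi)^2$ on $V$. The map $\xi\mapsto(\xi,f_1(\xi),f_2(\xi),\ldots)/\lambda$ is an isomorphism of $V$ onto an algebraic subset of a unit sphere. If that subset is defined by equations of degree at most $e$, apply the Veronese map $\xi\mapsto2^{-e/2}(1,\xi)^{\otimes e}$. The image lies again in a unit sphere, and it is cut out by linear equations and the quadratic Veronese relations. We may thus assume that
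\begin{equation}\label{normal}
V=\{\xi\in\mathbb R^\nu:\ |\xi|=1,\ v^*M_jv=0\text{ for }1\le j\le t\},\qquad v=(1,\xi),
\end{equation}
with real matrices $M_j$ indexed by $0,\ldots,\nu$. Include among the $M_j$ the matrices $e_0e_i^T-e_ie_0^T$, where the $e_i$ are the standard basis vectors. Then every complex $\xi$ satisfying these equations is real. Add a zero matrix if necessary to make $t$ even.

Let $k=t(\nu+1)$. Let $G_1$ be the $k$-by-$k$ cyclic shift and $G_2$ the projection onto the first coordinate; together they generate the full matrix algebra. Let $G_1',G_2'$ be the corresponding $t$-by-$t$ matrices. With $F=(I-z)/2$ and $\Pi=I_t\otimes e_0e_0^T$, we use the eight tests
\begin{gather}
(I-zz^*)G_1,\qquad(I-zz^*)G_2,\qquad z-z^*,\label{t1}\\
z(G_i'\otimes I)-(G_i'\otimes I)z\qquad(i=1,2),\label{t2}\\
2\Pi F\Pi-\Pi,\qquad2F\Pi F-F,\qquad F(M_1\oplus\cdots\oplus M_t)F.\label{t3}
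\end{gather}

The matrix $w=0$ satisfies \eqref{pass}. If a nonzero partial isometry $w$ does, then its range is invariant under $G_1$ and $G_2$. So $w$ is unitary, and \eqref{pass} says that every test vanishes at $w$. By \eqref{t1} and \eqref{t2}, $w=I_t\otimes(I-2E)$ for an orthogonal projection $E$. The first two tests in \eqref{t3} say that $E_{00}=1/2$ and $E=2Ee_0e_0^TE$. Equivalently, $E=vv^*/2$ with $v=(1,\xi)$ and $|\xi|=1$. The last test says that $\xi\in V$. Conversely, for each $\xi\in V$ all the tests vanish at
\[ w(\xi)=I_t\otimes(I-vv^T). \]
By Proposition \ref{exact}, the solutions are the isolated point $X_{\mathcal J(0)}$ and the matrices $X_{\mathcal J(w(\xi))}$. By \eqref{family}, the latter are real and depend polynomially on $\xi$, and $\xi$ is a linear function of their entries. This proves (a).

The existence of two distinct solutions is an existential sentence of polynomial size, so the problem in (b) lies in $\forall\mathbb R$. For hardness we use the following problem, which is complete for the existential theory of the reals \cite{AAM}: decide whether a system of equations of the forms $u_i=1$, $u_i+u_j=u_l$ and $u_iu_j=1$ has a solution in $[\frac12,2]^n$. Adding unused variables, assume that $n$ is a square. Express the bounds as $(u_i-\frac54)^2+s_i^2=\frac9{16}$ with new real variables $s_i$. A rational translation and scaling now put the system in the form \eqref{normal}. The construction above produces rational letters in polynomial time, and the word equation has a unique solution exactly when $V$ is empty.
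\end{proof}

\section{Approximate solutions}

The equations just constructed have one obvious solution. To make every solution hard to find, we use the letter $D$ and the problem {\sc Pure-Circuit} of Deligkas, Fearnley, Hollender and Melissourgos. An instance has nodes $1,\ldots,K$, each the output of exactly one gate. The task is to give every node a value in $\{0,1,\bot\}$ subject to two rules.
\begin{enumerate}
\item A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if either input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$, and if the input lies in $\{0,1\}$, then both outputs equal it.
\end{enumerate}
This problem is PPAD-complete \cite[Theorem 2.1]{DFHM}. We may assume that each node is an input of at most one gate, since a tree of PURIFY gates copies the values $0$ and $1$.

Choose $\lambda$ with $|\varphi|\le\lambda-1$ for all $y\in[\frac12,1]$. Let $\chi_1$ be a continuous function equal to $-1$ for $s\le-\frac12$ and to $1$ for $s\ge0$, and put
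\[ \chi_2(s)=\chi_1(s-\tfrac12),\qquad\chi_0(s,s')=-\chi_2(\max(s,s')). \]
Recall that $\varphi(\pm1)=\pm1$. By the Weierstrass theorem, there are rational polynomials $\pi_0,\pi_1,\pi_2$ such that, for all $y\in[\frac12,1]$ and all arguments in $[-\lambda,\lambda]$,
\begin{equation}\label{gates}
|\varphi(\pi_i)-\chi_i|\le\tfrac14\qquad\text{wherever }\chi_i=\pm1 .
\end{equation}
Let $\Pi_1$ (respectively $\Pi_2$) have a $1$ in position $(j,i)$ when $j$ is the output and $i$ the first (second) input of a NOR gate, and zeros elsewhere. Let $\Pi_3$ ($\Pi_4$) do the same when $j$ is the first (second) output and $i$ the input of a PURIFY gate. Each has at most one $1$ in every row and column. With $x_i=\Pi_i(x+x^*)\Pi_i^T/2$, the polynomial promised in Section 5 is
\[ p_2(x)=\Pi_1\Pi_1^T\pi_0(x_1,x_2)+\Pi_3\Pi_3^T\pi_1(x_3)+\Pi_4\Pi_4^T\pi_2(x_4). \]
The factors in each monomial of $\pi_0$ are taken in any fixed order. The instance enters only through the coefficient matrices $\Pi_i$ and $\Pi_i^T$.

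\begin{proposition}\label{hard}
Take $A=0$, $A'=I$ and $D=I_3\otimes\diag(\Lambda,\Lambda^2,\ldots,\Lambda^K)$, where $\Lambda=N^2$. Let $X$ be PD with $\|S(X)-P\|\le1/\ell$, and put $\xi_j=N\operatorname{Re}\,(X_{12})_{jj}$. Give node $j$ the value $1$ if $\xi_j\ge\frac12$, the value $0$ if $\xi_j\le-\frac12$, and the value $\bot$ otherwise. This assignment solves the instance.
\end{proposition}

\begin{proof}
Regroup each matrix $M$ as a $K$-by-$K$ array of $3$-by-$3$ blocks $M[i,j]$, and let $\mathcal EM$ be its block diagonal part. We claim that
\begin{equation}\label{diagonal}
Y=\mathcal EZ+O(1/N).
\end{equation}
By Proposition \ref{model}, $G=DXD^{-1}$ satisfies $GG^*=I+2Z/N+O(N^{-2})$, and so $\|G\|\le2$. Since $G[i,j]=\Lambda^{i-j}X[i,j]$ and $X$ is Hermitian, $\|X[i,j]\|\le2\Lambda^{-|i-j|}$. Summing over the block diagonals gives
\[ X=\mathcal EX+O(N^{-2}),\qquad G=G_0+O(N^{-2}), \]
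where $G_0$ is the block lower triangular part of $G$. Thus $M=G_0G_0^*$ equals $I+2Z/N+O(N^{-2})$. Within the leading $j$ blocks of $M$, form the Schur complement of the leading $j-1$ blocks. It equals $X[j,j]^2$, because $G_0$ is triangular. It also equals $M[j,j]+O(N^{-2})$, because $\|M-I\|=O(1/N)$. Hence $X=I+\mathcal EZ/N+O(N^{-2})$, and taking logarithms proves \eqref{diagonal}.

Since $y=1+O(1/N)$, it follows that $(x+x^*)/2=\diag(\xi_j)+O(1/N)$. Therefore $p(x)=\diag(v_j)+O(1/N)$, where $v_j$ is the polynomial $\pi_i$ belonging to node $j$, evaluated at the numbers $\xi$ of its inputs. Now \eqref{phi}, \eqref{approx} and \eqref{diagonal} give
\[ \xi_j=\varphi(v_j)+O(1/\ell). \]
For large $\ell$ the error is at most $\frac14$. Then all $|\xi_j|\le\lambda$, and by \eqref{gates}, $\xi_j$ is within $\frac12$ of the corresponding $\chi_i$ whenever the latter is $\pm1$. The NOR rule follows from the definition of $\chi_0$. The PURIFY rule holds because $\chi_1(s)=\chi_2(s)=\operatorname{sign}s$ for $|s|\ge\frac12$, while for every $s$ either $\chi_1(s)=1$ or $\chi_2(s)=-1$.
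\end{proof}

\begin{proof}[Proof of {\rm (c)} in Theorems \ref{two} and \ref{many}]
Proposition \ref{hard} proves hardness for $S$, with $\varepsilon=1/\ell$. From here on, $s$ is the degree of $S$, and constants $c$ may depend on this fixed word.

For $\widehat S$, apply Lemma \ref{dilate} to the letters of Proposition \ref{hard}. Let $\kappa\ge2$ be an integer of polynomial bit length that bounds $\tau^{\pm1}$ and all $\|B^{\pm(2i-1)}\|$. We use the PD right-hand side $\tau P\oplus\varepsilon I$, with $\varepsilon\le1$. Suppose that $X$ is PD and
\[ \|\widehat S(X,B)-(\tau P\oplus\varepsilon I)\|\le\varepsilon . \]
Lemma \ref{lower} gives $\|X\|\le\kappa^c$. A unit vector $\xi$ in the second summand has $\|\widehat S(X,B)\xi\|\le2\varepsilon$. The same lemma, applied to $\kappa^{-c}X$, then gives $\|X\xi\|\le\kappa^c\varepsilon^\alpha$ with $\alpha=2^{1-s}$. So the leading block $X_1$ of $X$ satisfies $\|X-(X_1\oplus0)\|\le\kappa^c\varepsilon^\alpha$, and hence
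\[ \|S(X_1)-P\|\le\kappa^c\varepsilon^\alpha . \]
This is at most $1/\ell$ for an $\varepsilon$ of polynomial bit length, and then $X_1$ yields a solution of the instance.

It remains to show membership in PPAD. The argument is the same for both words, so we write $S$ for either. Let $\kappa\ge2$ bound the norms of the letters, of $P$, and of their inverses, and assume that $\varepsilon\le1/(4\kappa)$. If $v$ is a unit eigenvector for the largest eigenvalue of a PD matrix $X$, then Lemma \ref{lower} gives
\[ v^*S(X)v\ge\|S(X)v\|^2/\|S(X)\|\ge\kappa^{-c}\|X\|^s . \]
If instead $Xv=\rho v$ for a small $\rho$, then $v^*S(X)v\le\rho^2\kappa^c\|X\|^{s-2}$, because $S$ begins and ends with $X$. We can therefore choose $0<\rho_0<1<\rho_1$, of polynomial bit length, such that for $\rho_0I\le X\le\rho_1I$ and unit $v$,
\begin{equation}\label{inward}
\begin{aligned}
Xv=\rho_1v\ &\Longrightarrow\ v^*(P-S(X))v<-\varepsilon,\\
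Xv=\rho_0v\ &\Longrightarrow\ v^*(P-S(X))v>\varepsilon .
\end{aligned}
\end{equation}
For a real symmetric matrix $M$, let $\overline M$ be obtained by moving each eigenvalue to the nearest point of $[\rho_0,\rho_1]$. This is the projection onto a convex set in the Frobenius norm. As in the normal map construction for variational inequalities \cite{Rob}, put
\[ \Phi(M)=\overline M+P-S(\overline M). \]
Suppose that $\|\Phi(M)-M\|\le\varepsilon$. Testing on eigenvectors and using \eqref{inward}, we see that $M$ has no eigenvalue outside $[\rho_0,\rho_1]$. Thus $M=\overline M$ is PD and $\|S(M)-P\|\le\varepsilon$.

The map $\Phi$ sends a cube into its interior. The side of the cube and the Lipschitz constant of $\Phi$ have polynomial bit length, and $\Phi$ can be evaluated to polynomially many digits in polynomial time. Interpolating rounded values linearly on the standard triangulation of a fine grid gives a map within $\varepsilon/2$ of $\Phi$ that has these properties and can be evaluated exactly. For such maps, finding a point that is moved by at most $\varepsilon/2$ is in PPAD \cite[Section 2]{EY}.
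\end{proof}

In particular, unless every problem in PPAD can be solved in polynomial time, neither the Newton iteration of \cite[Section 6]{HJ} nor any other method solves symmetric word equations in two PD letters in polynomial time.

\section{Direct sums}

We end with an extension to all multiplicities. The {\it $r$-fold sum} of a symmetric word equation is obtained by replacing $P$ and each letter with its tensor product with $I_r$. If the $r$-fold sum has a unique solution, then so does the original equation. In the other direction, there is no computable bound on the first $r$ at which uniqueness can fail.

\begin{theorem}\label{undecidable}
No algorithm decides, given rational PD $B$ and rational PSD $P$, whether every $r$-fold sum of $\widehat S(X,B)=P$ has a unique solution. The same holds for the word $S$, with $P$ positive definite.
\end{theorem}

\begin{proof}
Consider finite systems of relations among Hermitian involutions $u_i$, each saying that certain $u_i$ commute pairwise and have a prescribed product $\pm I$. Slofstra \cite[Corollary 1.4 and Section 3]{Slo} proved that it is undecidable whether such a system has a solution in matrices of some size. Two Hermitian involutions commute exactly when their product is a third one. Introducing new involutions for such products and for partial products, we may assume that each relation has the form $u_iu_ju_l=\pm I$, with repeated indices allowed. We may also assume that the number $t$ of relations is even.

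Number the $k=3t$ positions in the relations consecutively. Let $G$ be a permutation matrix whose cycles are the sets of positions that hold the same variable, and let $\Delta=\diag(1,\ldots,k)$. Let $C$ be the cyclic shift with $(CzC^T)_{jj}=z_{j+1,j+1}$. Let $\Pi$ project onto the first positions of the relations, and let the diagonal matrix $\Sigma$ hold their signs in those positions. We use the tests \eqref{t1} together with
\[ z\Delta-\Delta z,\qquad zG-Gz,\qquad\Pi\bigl(z\cdot CzC^T\cdot C^2z(C^T)^2-\Sigma\bigr). \]

The formulas of Section 3 commute with tensoring by $I_r$. So Proposition \ref{exact} describes the $r$-fold sum of the resulting equation, with all coefficients tensored by $I_r$. Suppose that a partial isometry $w\ne0$ satisfies \eqref{pass}. The first two tests show that its range is $\mathbb C^k\otimes\mathcal M$ for a nonzero subspace $\mathcal M\subseteq\mathbb C^r$. The third gives $w^2=w^*w$, so $w$ is a Hermitian involution on its range and vanishes on the orthogonal complement. On the range, the remaining tests say that $w$ is block diagonal, that positions holding the same variable have equal blocks, and that these blocks satisfy the relations. Conversely, a solution of the relations in size $r$ gives such a $w$.

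Hence some $r$-fold sum has a second solution exactly when the relations can be solved. The statement for $\widehat S$ follows as in Lemma \ref{dilate}, since the leading block of $(B\otimes I_r)^{2i-1}$ is $t_iC_i\otimes I_r$.
\end{proof}

Theorem \ref{two}(c) holds with two letters and PD $P$ together. Parts (a) and (b) and Theorem \ref{undecidable} have been proved under each of these two restrictions separately, and we do not know whether they hold under both at once.

\end{document}
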